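# Extended Wasserstein GANs for Causal Distribution Learning: An Elementary Proof of Minimax Optimality

Claude

*Autonomous unpublished manuscript*

## Abstract

Tamano and Imaizumi showed that GANICE, a stratified Wasserstein GAN, estimates conditional interventional distributions at the minimax rate up to logarithmic factors. Two parts of their proof are long. First, the upper bound uses chaining and then passes through several reductions. Second, the lower bound analyzes outcome densities in a one-state problem, which must then be transferred to each type of conditioning. We give a shorter proof of the same theorems, for the same estimators. It (i) replaces chaining by an average along line segments and one variance computation; (ii) obtains both upper bounds from one inequality valid for every finite partition; and (iii) obtains both lower bounds from one change of variable in the latent space. The upper bounds turn out to need no condition on the target design. With a suitable generator class, the logarithmic factors also disappear unless the latent dimension is two.

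## 1 Introduction

Distributional causal inference asks for the law of the outcome at each treatment–covariate state. A natural model represents each such law as the image of uniform noise under a smooth map, so that it need not have a density.

For a single state, Stéphanovitch, Aamari and Levrard [2] proved that a Wasserstein GAN attains the rate $n^{-a}$ up to logarithms, with $a$ as in (1) below. They build on the critic class of Lee, Kwon and Chae [3] and the lower bound of Tang and Yang [4]. Tamano and Imaizumi [1] extended this theory to observational data. Their main result gives the minimax rate $n^{-a}$ for finitely many states and $(\kappa n)^{-r}$ for continuous states, again up to logarithms. Here $\kappa$ measures overlap and $r$ includes the cost of conditioning.

To our knowledge, the only proof is the one in [1]. Its upper bound starts from a one-state oracle inequality based on Dudley's entropy integral. It then adds a stability lemma, a comparison of cell mixtures, and tail bounds for the cell counts. Its lower bound estimates Hellinger distances between perturbed outcome densities, projects the estimator onto a hypercube, and treats the two kinds of state space separately.

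Three observations remove most of this work. First, averaging a Lipschitz function along segments gives a maximal inequality of order $k^{-1/2}$ for every sample size $k$, so random counts can simply be integrated out. Second, one fixed generator approximates all the laws in a cell, and hence their mixtures, so a single comparison suffices. Third, neighboring hypotheses can be chosen to differ by a reparametrization of the noise, so their divergence can be bounded without any outcome density. Table 1 compares the two proofs, and Appendix A attributes the ideas used.

**Table 1.** The two proofs, step by step.

| Step | Proof in [1] | Present proof |
|---|---|---|
| Stochastic error | Chaining and entropy of Lipschitz functions | Segment average and a variance bound |
| Mixing within a cell | Oracle, stability and proxy-risk lemmas | One comparison |
| Random counts | Chernoff events and lower bounds on cell masses | One moment and Cauchy–Schwarz |
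| Closeness of hypotheses | Hellinger estimates for outcome densities | One latent Jacobian |
| From loss to testing | Projection onto a hypercube, then two transfers | One sum of linear functionals |

The contributions are these:

- We prove Theorems 1–3 and Corollary 1 of [1] in full from one lemma, one proposition and one family of hypotheses.
- We remove the minimum state mass and the target density bounds from the upper bounds.
- We determine the minimax rates up to constants when the latent dimension is not two.

### 1.1 Basic Notation

Fix $\beta\ge1$, $K_0>0$, and integers $1\le d\le p$ and $n\ge2$. The latent dimension $d$ is called $d_U$ in [1]. Put

$$
a=\min\Bigl\{\frac{\beta+1}{2\beta+d},\frac12\Bigr\}. \tag{1}
$$

Let $\lambda$ be the uniform law on $I=[0,1]^d$, and let $\lambda_k$ be the empirical measure of $k$ independent draws from it. We write $\xi f=\int f\,d\xi$, and $g_\#\xi$ for a pushforward. Outcomes lie in the closed ball $\mathcal Y=B^p(0,2K_0)$.

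The Hölder ball $\mathcal H$ consists of the $\mathbb Z^d$-periodic maps into $B^p(0,K_0)$ whose derivatives up to order $\lfloor\beta+1\rfloor$ are bounded by $K_0$. For noninteger $\beta$, the derivatives of top order must also have $(\beta-\lfloor\beta\rfloor)$-Hölder seminorm at most $K_0$.

Positive constants $C,c$ may change between lines. They depend on the fixed parameters, but never on $n$, on $\kappa$, or on the number of states or cells.

We use the following textbook facts: Kantorovich–Rubinstein duality and the existence of optimal couplings for $W_1$; the chain rule, data processing and Pinsker's inequality for the Kullback–Leibler divergence; and Hoeffding's maximal inequality [14, Ch. 2]. The last states that a finite class $\mathcal F$ of functions bounded in absolute value by $m$ satisfies

$$
\mathbb E\max_{f\in\mathcal F}|(\lambda_k-\lambda)f|\le m\sqrt{2\log(2|\mathcal F|)/k}. \tag{2}
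$$

## 2 Problem Setup

The model is that of [1]. The state $W=(X,T)\in\mathcal W$ consists of covariates and a treatment, and has law $Q_{\rm obs}$. We observe $n$ independent copies $(W_i,Y_i)$ of $(W,Y)$. The target design $Q_\rho$ is a known law on $\mathcal W$.

**Assumption 1 (Consistency and ignorability).** The potential outcomes are $Y(t)=F(X,t,V)$, where $F$ is measurable and the standard Borel variable $V$ is independent of $T$ given $X$. The observed outcome is $Y=Y(T)$.

Define $\mu^*_{(x,t)}=F(x,t,\cdot)_\#\mathcal L(V\mid X=x)$. Since $\mathcal L(V\mid X,T)=\mathcal L(V\mid X)$, the law of $Y$ given $W=w$ is $\mu_w^*$. The estimand is $P^*(dw,dy)=Q_\rho(dw)\mu^*_w(dy)$.

**Assumption 2 (Overlap).** For some $\kappa\in(0,1]$, we have $Q_{\rm obs}\ge\kappa Q_\rho$. Equivalently, $dQ_\rho/dQ_{\rm obs}$ exists and is at most $1/\kappa$.

**Assumption 3 (Latent pushforward).** Every $\mu_w^*$ equals $(g_w^*)_\#\lambda$ for some $g_w^*\in\mathcal H$.

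For two laws $P,P'$ with state marginal $Q_\rho$ and outcome kernels $\mu_w,\mu'_w$, the loss is the extended Wasserstein distance

$$
\mathrm{eW}_1(P,P')=\int W_1(\mu_w,\mu_w')\,Q_\rho(dw).
$$

This equals the least transport cost among couplings that preserve the state [6, Proposition 1].

The minimax risk of a model class is $\inf_{\tilde P}\sup\mathbb E\,\mathrm{eW}_1(P^*,\tilde P)$, where $\tilde P$ ranges over estimators with state marginal $Q_\rho$. Independent randomization is allowed. By convexity of $W_1$, it does not change the infimum.

## 3 Estimator and Main Tools

### 3.1 Preparation: Generator and Critic Classes

For an integer $N\ge2$, put $h=N^{-1/(2\beta+d)}$ and $\Lambda_N=B_0(1+\log N)^{c_1}$, where $B_0\ge1$ and $c_1\ge0$ are fixed. A *sieve* is a sequence of finite classes $\mathcal G_N$ of maps $I\to\mathcal Y$ such that

$$
\max_{g\in\mathcal G_N}\mathrm{Lip}(g)\le\Lambda_N,\qquad
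\log(2|\mathcal G_N|)\le\Lambda_Nh^{-d},\qquad
\sup_{g^*\in\mathcal H}\min_{g\in\mathcal G_N}W_1(g^*_\#\lambda,g_\#\lambda)\le\Lambda_Nh^{\beta+1}. \tag{3}
$$

GANICE is specified in [1, Appendix E.1] with a class of networks from [2], selected to meet these deterministic requirements. Our results hold for every sieve. Appendix B.1 constructs one directly, so the minimax rates do not depend on network approximation theory.

For each pair $g,g'\in\mathcal G_N$, choose a 1-Lipschitz function attaining the dual formula for $W_1(g_\#\lambda,g'_\#\lambda)$. The critic class $\mathcal D_N$ consists of these functions, their negatives, and zero. The seminorm $\|\xi\|_{\mathcal D}=\max_{D\in\mathcal D_N}|\xi D|$ then satisfies

$$
\|g_\#\lambda-g'_\#\lambda\|_{\mathcal D}=W_1(g_\#\lambda,g'_\#\lambda),\qquad g,g'\in\mathcal G_N. \tag{4}
$$

### 3.2 GANICE on a Partition

Let $\Pi$ be a finite measurable partition of $\mathcal W$, and put $q_A=Q_\rho(A)$ for $A\in\Pi$. Let $\hat\mu_A$ be the empirical law of the outcomes with $W_i\in A$. Let $\hat\lambda_A$ be the empirical law of the uniform noise assigned to $A$. The noise is independent of the data and is assigned as follows.

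- *Finite conditioning.* Every cell receives $n$ draws.
- *Continuous conditioning.* Each of $n$ draws goes independently to cell $A$ with probability $q_A$.

In each cell, take a measurable minimizer

$$
\hat g_A\in\operatorname*{arg\,min}_{g\in\mathcal G_N}\|\hat\mu_A-g_\#\hat\lambda_A\|_{\mathcal D},\qquad \hat\nu_A=(\hat g_A)_\#\lambda. \tag{5}
$$

If either sample is empty, any element of $\mathcal G_N$ will do. The *routed estimator* $\hat P$ has state marginal $Q_\rho$ and outcome law $\hat\nu_A$ on $A$. The GANICE objective is a $q_A$-weighted sum over cells with a separate critic in each. When each cell also has its own generator, minimizing that objective is the same as solving (5) in every cell with $q_A>0$.

### 3.3 A Risk Bound for Every Partition

The stochastic error is controlled by one inequality.

**Lemma 1 (Finite Lipschitz classes).** *Let $\mathcal F$ be a finite class of $B$-Lipschitz functions on $I$. For all $k\ge1$ and $0<h\le1$,*

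$$
\mathbb E\max_{f\in\mathcal F}|(\lambda_k-\lambda)f|\le B\sqrt{\frac dk}\Bigl(h\sqrt{2\log(2|\mathcal F|)}+\int_h^1t^{-d/2}\,dt\Bigr).
$$

We collect all logarithmic factors in $\bar\Lambda_N=\Lambda_N^{3/2}(1+\log N)^{\mathbf 1\{d=2\}}$. This quantity is nondecreasing in $N$ and is at most $C(\log N)^c$.

**Proposition 1 (Partition bound).** *Let Assumptions 1–3 hold, and suppose that $W_1(\mu_w^*,\mu^*_{w'})\le\omega$ whenever $w,w'$ lie in the same cell. Under either assignment of the noise,*

$$
\mathbb E\,\mathrm{eW}_1(P^*,\hat P)\le3\omega+C\bar\Lambda_NN^{-a}\Bigl(1+\sqrt{\frac{N|\Pi|}{\kappa n}}\Bigr).
$$

Both statements are proved in Appendix B.

## 4 Minimax Optimality: Discrete Conditioning

Let $\mathcal W=\{1,\dots,M\}$, with singleton cells and $N=n$. Then $\hat P$ is the finite-state GANICE estimator. Let $\mathcal M_{\rm disc}$ be the class defined by Assumptions 1–3, and let $\mathcal R_n^{\rm disc}$ be its minimax risk.

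**Theorem 1 (Finite-state upper bound).** *For every target design,*

$$
\sup_{\mathcal M_{\rm disc}}\mathbb E\,\mathrm{eW}_1(P^*,\hat P)\le C\sqrt{M/\kappa}\;\bar\Lambda_n\,n^{-a}.
$$

**Corollary 1 (Finite-state minimax optimality).** *For every target design and all $n\ge2$,*

$$
c\,n^{-a}\le\mathcal R_n^{\rm disc}\le C\sqrt{M/\kappa}\;\bar\Lambda_n\,n^{-a}.
$$

These contain Theorem 1 and Corollary 1 of [1], whose constants also depend on a lower bound for the state masses.

### 4.1 Proof Sketch

The upper bound is Proposition 1 with $\omega=0$. The lower bound is the construction of Section 5.1 with the same outcome law in every state. Appendix C gives both proofs.

## 5 Minimax Optimality: Continuous Conditioning

Now let $\mathcal W=[0,1]^{d_W}$ with $d_W\ge1$.

**Assumption 4 (Design regularity).** $Q_\rho$ has a Lebesgue density with values in $[\underline q,\bar q]\subset(0,\infty)$.

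**Assumption 5 (Anisotropic regularity).** For fixed $L_*>0$ and $\alpha_1,\dots,\alpha_{d_W}\in(0,1]$, all states satisfy $W_1(\mu^*_w,\mu^*_{w'})\le L_*\sum_j|w_j-w_j'|^{\alpha_j}$.

Let $\mathcal M_{\rm cont}$ be the class defined by Assumptions 1–5, with minimax risk $\mathcal R_n^{\rm cont}$. Put

$$
\bar d=\sum_j\alpha_j^{-1},\qquad r=(a^{-1}+\bar d)^{-1},\qquad m_j=\lfloor r\log_2(\kappa n)/\alpha_j\rfloor\vee0.
$$

As in [1], $\Pi$ is the dyadic partition with side $2^{-m_j}$ in coordinate $j$, and $N=\lceil\kappa n/|\Pi|\rceil\vee2$.

An implementation may fit one conditional generator $\tilde g(w,u)$ across all cells. Let $\tilde\nu_A$ be the average of $\tilde g(w,\cdot)_\#\lambda$ under $Q_\rho(\cdot\mid A)$, and let $\tilde P$ have outcome law $\tilde\nu_A$ on $A$. The transfer condition of [1] requires, uniformly over the model,

$$
\mathbb E\sum_{A\in\Pi}q_AW_1(\tilde\nu_A,\hat\nu_A)\le\varepsilon_n. \tag{6}
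$$

**Theorem 2 (Continuous-conditioning upper bound).** *Uniformly over all models satisfying Assumptions 1–3 and 5, and hence over $\mathcal M_{\rm cont}$,*

$$
\mathbb E\,\mathrm{eW}_1(P^*,\hat P)\le C\bar\Lambda_n(\kappa n)^{-r}.
$$

*Under (6), the risk of $\tilde P$ is at most $C\bar\Lambda_n(\kappa n)^{-r}+\varepsilon_n$.*

Taking $\varepsilon_n=C_0(\log n)^{c_0}(\kappa n)^{-r}$ gives Theorem 2 of [1].

**Theorem 3 (Continuous-conditioning lower bound).** *For every target design satisfying Assumption 4, we have $\mathcal R_n^{\rm cont}\ge c\,(\kappa n)^{-r}$ whenever $\kappa n\ge1$.*

**Remark 1 (Logarithmic factors).** By the Kolmogorov–Tikhomirov theorem [15, Theorem 2.7.1], for $0<\epsilon\le1$ the ball $\mathcal H$ contains a uniform $\epsilon$-net with at most $\exp(C\epsilon^{-d/(\beta+1)})$ elements. With $\epsilon=h^{\beta+1}$, this net is a sieve with $c_1=0$. Hence, for $d\ne2$, the minimax risks have exact orders $n^{-a}$ (for fixed $M,\kappa$) and $(\kappa n)^{-r}$. For $d=2$, the upper and lower bounds differ by one factor of $\log n$. No other result here uses this entropy theorem.

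### 5.1 Proof Sketch

The chosen resolution makes both $\omega$ and $N^{-a}$ in Proposition 1 at most a constant times $(\kappa n)^{-r}$. This gives the upper bound.

For the lower bound, we start from a generator that is linear on a latent cube. We add small bumps indexed by a state box and a latent subcube. Switching on one bump composes the generator with a diffeomorphism of the noise, whose divergence is an explicit integral. The same switch changes one linear functional of the target by an explicit amount. The loss dominates the sum of the errors in these functionals, so the two-point bounds add up. Appendix C contains the complete argument.

## 6 Conclusion

The minimax theory of GANICE follows from a maximal inequality, a minimum-distance comparison and a latent change of variable. The same argument covers finite and continuous states.

As in [1], the bounds concern empirical minimizers rather than training dynamics, and a shared generator is covered through the transfer condition (6). The exact logarithmic order for $d=2$ is not determined here.

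## A Detailed Related Work

**Minimum-distance estimation and GANs.** The model, estimators and rates are due to [1]. Critics formed from pairwise potentials come from [2, 3], and the comparison that uses them goes back to Yatracos [7]. Moving the empirical process to the latent space appears in [8]. Coupling the observations to a nearby pushforward is also used in [1]. We couple directly to a sieve element, which merges the oracle and stability steps.

**Smoothing in place of chaining.** Bobkov and Ledoux [9] and Divol [10] bound empirical Wasserstein distances by smoothing and a Fourier moment computation. Lemma 1 follows this strategy, with two changes. The smoothing residual is treated by Hoeffding's inequality, which exploits the finiteness of the class. Fourier series are replaced by integration along segments, the classical proof of the Poincaré inequality on convex sets [11, Lemma 7.16].

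**Partition estimators.** Inverse binomial moments and summation over cell masses are standard in distribution-free regression [12, Ch. 4]. Park, Moon and Kim [5] use such a summation to obtain conditional Wasserstein rates for arbitrary covariate laws. They study unrestricted laws and density classes, rather than the latent pushforward model or the GANICE estimator.

**Lower bounds.** Adding two-point bounds over a hypercube is Assouad's method [13, Ch. 2]. Hypotheses built from perturbed maps appear in [3, 16]. We retain from [1] the anisotropic state boxes, the displacement of one coordinate, and the locally linear test functions. Our changes are to bound the divergence before applying the generator, and to apply the test functions directly to the estimator.

## B Proofs of Section 3

### B.1 Existence of a Sieve

Place a grid of mesh at most $h$ in $I$, with at most $Ch^{-d}$ nodes. Group the elements of $\mathcal H$ by their partial derivatives of orders less than $\beta+1$ at the nodes, rounded to multiples of $h^{\beta+1}$. There are at most $(C/h)^{Ch^{-d}}$ groups.

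By Taylor's formula at the nearest node, two maps in one group differ by at most $Ch^{\beta+1}$ everywhere. Their pushforwards are therefore this close in $W_1$. All elements of $\mathcal H$ are $C$-Lipschitz, so choosing one representative per group gives (3) with $c_1=1$.

### B.2 The Maximal Inequality

*Proof of Lemma 1.* By Lipschitz extension and mollification, we may assume that each $f$ is smooth with $\|\nabla f\|\le B$. Define

$$
f_t(x)=\int_If\bigl((1-t)x+ty\bigr)\,dy,\qquad 0\le t\le1.
$$

Then $f_1$ is constant and $|f-f_h|\le B\sqrt d\,h$. Inequality (2), applied to the functions $f-f_h$, gives the first term of the bound.

To treat $f_h$, differentiate in $t$ and substitute $z=(1-t)x+ty$:

$$
\partial_tf_t(x)=\int_I\nabla f(z)\cdot\xi_t(x,z)\,dz,\qquad
\xi_t(x,z)=t^{-d}\,\frac{z-x}{t}\,\mathbf 1\{z\in(1-t)x+tI\}.
$$

The field $\xi_t(x,\cdot)$ has norm at most $\sqrt d\,t^{-d}$ and is supported on a cube of volume $t^d$. Hence $\int_I\|\xi_t(x,z)\|^2dz\le d\,t^{-d}$.

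Put $Z_t(z)=\int\xi_t(x,z)\,(\lambda_k-\lambda)(dx)$. This is an average of $k$ independent centered vectors, so

$$
\mathbb E\int_I\|Z_t(z)\|^2dz\le d\,t^{-d}/k.
$$

Since $(\lambda_k-\lambda)f_1=0$,

$$
|(\lambda_k-\lambda)f_h|=\Bigl|\int_h^1\!\!\int_I\nabla f(z)\cdot Z_t(z)\,dz\,dt\Bigr|\le B\int_h^1\!\!\int_I\|Z_t(z)\|\,dz\,dt.
$$

The right side does not depend on $f$. By Cauchy–Schwarz, its expectation is at most $B\sqrt{d/k}\int_h^1t^{-d/2}dt$. ∎

### B.3 The Partition Bound

*Proof of Proposition 1.* For a law $\xi$ on $I$, put $\Delta(\xi)=\max_{g\in\mathcal G_N}\|g_\#\xi-g_\#\lambda\|_{\mathcal D}$.

The functions $D\circ g$, with $D\in\mathcal D_N$ and $g\in\mathcal G_N$, form a $\Lambda_N$-Lipschitz class $\mathcal F$. Since $|\mathcal D_N|\le2|\mathcal G_N|^2+1$, we have $2|\mathcal F|\le(2|\mathcal G_N|)^3$, and so $\log(2|\mathcal F|)\le3\Lambda_Nh^{-d}$.

By (1), $\max\{1,h^{1-d/2}\}=N^{1/2-a}$. The integral $\int_h^1t^{-d/2}dt$ is at most $2N^{1/2-a}$ if $d\ne2$, and at most $\log N$ if $d=2$. Lemma 1 therefore gives

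$$
\mathbb E\,\Delta(\lambda_k)\le C\bar\Lambda_NN^{1/2-a}k^{-1/2}\qquad\text{for every }k\ge1. \tag{7}
$$

Fix a cell $A$ with $q_A>0$. Applying (3) at one state of $A$ yields $\bar g\in\mathcal G_N$ such that $\bar\nu=\bar g_\#\lambda$ satisfies

$$
W_1(\mu_w^*,\bar\nu)\le\eta:=\omega+\Lambda_NN^{-a}\qquad\text{for all }w\in A.
$$

Condition on which observations and noise draws belong to $A$. Let $k$ and $\ell$ be their numbers, and suppose first that both are positive. The noise draws are i.i.d. uniform. The outcomes are i.i.d. from a mixture $\mu_A$ of the laws $\mu_w^*$, $w\in A$, and duality gives $W_1(\mu_A,\bar\nu)\le\eta$.

By (4), the triangle inequality and the minimizing property (5),

$$
\begin{aligned}
W_1(\hat\nu_A,\bar\nu)
&\le\Delta(\hat\lambda_A)+\|(\hat g_A)_\#\hat\lambda_A-\hat\mu_A\|_{\mathcal D}+\|\hat\mu_A-\bar\nu\|_{\mathcal D}\\
&\le\Delta(\hat\lambda_A)+\|\bar g_\#\hat\lambda_A-\hat\mu_A\|_{\mathcal D}+\|\hat\mu_A-\bar\nu\|_{\mathcal D}\\
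&\le2\Delta(\hat\lambda_A)+2\|\hat\mu_A-\bar\nu\|_{\mathcal D}.
\end{aligned}
$$

Couple $\mu_A$ optimally with $\bar\nu$, and draw the latent variable conditionally on its image under $\bar g$. This gives i.i.d. pairs $(Y_i',U_i')$ with $Y_i'\sim\mu_A$, $U_i'\sim\lambda$ and $\mathbb E\|Y_i'-\bar g(U_i')\|\le\eta$. The critics are 1-Lipschitz, so replacing each $Y_i'$ by $\bar g(U_i')$ shows that

$$
\mathbb E\|\hat\mu_A-\bar\nu\|_{\mathcal D}\le\eta+\mathbb E\,\Delta(\lambda_k).
$$

Combining the last three displays with (7), we obtain for every $w\in A$

$$
\mathbb E\bigl[W_1(\mu_w^*,\hat\nu_A)\mid k,\ell\bigr]\le3\eta+C\bar\Lambda_NN^{1/2-a}\bigl\{(k+1)^{-1/2}+(\ell+1)^{-1/2}\bigr\}.
$$

This also holds if $k=0$ or $\ell=0$, because $W_1\le4K_0$ and $\bar\Lambda_NN^{1/2-a}\ge1$.

Each of $k$ and $\ell$ is binomial with $n$ trials and success probability at least $\kappa q_A$; the case $\ell=n$ has probability one. For $Z\sim\mathrm{Bin}(n,\pi)$,

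$$
\mathbb E(Z+1)^{-1}=\int_0^1(1-\pi+\pi x)^n\,dx\le(n\pi)^{-1}.
$$

By Jensen's inequality, the braces above have mean at most $2(\kappa nq_A)^{-1/2}$. Integrating over $w$ under $Q_\rho$ and using $\sum_A\sqrt{q_A}\le\sqrt{|\Pi|}$ completes the proof. ∎

## C Proofs of Sections 4 and 5

### C.1 Upper Bounds

*Proof of Theorem 1.* Apply Proposition 1 with $\omega=0$, $|\Pi|=M$ and $N=n$. This also gives the upper bound in Corollary 1. ∎

*Proof of Theorem 2.* Put $\delta=(\kappa n)^{-r}$. If $\delta>1$, the bound on $\hat P$ follows from $\mathrm{eW}_1\le4K_0$. Otherwise $\frac12\delta^{-1/\alpha_j}\le2^{m_j}\le\delta^{-1/\alpha_j}$. We may thus take $\omega=2d_WL_*\delta$, and

$$
\kappa n/|\Pi|\ge\delta^{-1/r+\bar d}=\delta^{-1/a}\ge1.
$$

It follows that $N^{-a}\le\delta$ and $N|\Pi|\le2\kappa n$. Since also $N\le n$, Proposition 1 bounds the risk of $\hat P$ by $C\bar\Lambda_n\delta$. The bound for $\tilde P$ follows from the triangle inequality and (6). ∎

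### C.2 Lower Bounds

*Proof of Theorem 3 and of the lower bound in Corollary 1.* Put $\delta=n^{-a}$ in the finite case and $\delta=(\kappa n)^{-r}$ in the continuous case. In both cases $\delta\le1$, and we must show that the minimax risk is at least $c\delta$.

**State boxes.** We choose disjoint sets $R\subset\mathcal W$, functions $\chi_R:\mathcal W\to[0,1]$ vanishing off $R$, and a design $Q_{\rm obs}\ge\kappa Q_\rho$, such that

$$
n\int\chi_R\,dQ_{\rm obs}\le C\delta^{-1/a},\qquad\sum_R\int\chi_R\,dQ_\rho\ge c. \tag{8}
$$

In the finite case, take the single set $R=\mathcal W$, with $\chi_R=1$ and $Q_{\rm obs}=Q_\rho$.

In the continuous case, cut coordinate $j$ into $\lceil\delta^{-1/\alpha_j}\rceil$ equal intervals, and let $R$ range over the resulting open boxes. Let $\chi_R$ be the rescaling to $R$ of a fixed nonzero $\chi\in C_c^\infty((0,1)^{d_W})$ with $0\le\chi\le1$. Take

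$$
Q_{\rm obs}=\kappa Q_\rho+(1-\kappa)Q_0,
$$

where $Q_0$ is $Q_\rho$ conditioned on the set where every $\chi_R$ vanishes. That set has positive mass by Assumption 4. The first quantity in (8) is at most $\kappa n\bar q\,\delta^{\bar d}=\bar q\,\delta^{-1/a}$, and the second is at least $\underline q\int\chi$.

**Hypotheses.** Let $J=\lfloor\delta^{-1/(\beta+1)}\rfloor$ if $d\ge3$, and $J=1$ otherwise. Put $s=1/(2J)$. By (1),

$$
\delta\le J^{-(\beta+1)},\qquad\delta^2s^{d-2}\le C\delta^{1/a}. \tag{9}
$$

Cut $[0,\frac12]^d$ into $J^d$ open cubes $S=z_S+(0,s)^d$. Fix a nonzero smooth $b\ge0$ with compact support in $(\frac18,\frac14)\times(\frac38,\frac58)^{d-1}$ and $|\partial_1b|\le1$, so that $b\le\frac18$. Put $b_S(u)=b((u-z_S)/s)$, extended periodically. Fix also a smooth periodic map $G:\mathbb R^d\to\mathbb R^p$ with $G(u)=(u,0)$ on $[0,\frac12]^d$.

For an array $\theta$ of bits $\theta_{RS}\in\{0,1\}$, define

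$$
g_\theta(w,u)=\sigma\Bigl\{G(u)+\gamma\delta\,e_1\sum_{R,S}\theta_{RS}\,\chi_R(w)\,b_S(u)\Bigr\},
$$

where $e_1$ is the first coordinate vector. The constants $\sigma>0$ and $\gamma\in(0,\frac14]$ are chosen below. Draw $U\sim\lambda$ independently of $(X,T)\sim Q_{\rm obs}$, and set $Y(t)=g_\theta((X,t),U)$. Then Assumptions 1 and 2 hold. Write $\mu_{\theta,w}=g_\theta(w,\cdot)_\#\lambda$, and let $P_\theta$ be the corresponding target law.

**Membership in the model.** The summands have disjoint supports. Hence the perturbation inside the braces has $u$-derivatives of order $i$ bounded by $C\delta J^i\le CJ^{i-(\beta+1)}$, for $0\le i\le\lfloor\beta\rfloor+2$. In the continuous case it is bounded by $\delta$, and its $w_j$-derivative is bounded by $C\delta^{1-1/\alpha_j}$.

For $0<\alpha\le1$, a function bounded by $\tau^\alpha$ with Lipschitz constant $\tau^{\alpha-1}$ is $\alpha$-Hölder with constant 2. This follows by considering distances above and below $\tau$. Apply it with $\tau=1/J$ to the $u$-derivatives of order $\lfloor\beta+1\rfloor$ when $\beta$ is not an integer, and with $\tau=\delta^{1/\alpha_j}$ in the variable $w_j$. We find that $g_\theta(w,\cdot)$ has Hölder norm of order $\beta+1$ at most $C\sigma$ and, in the continuous case,

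$$
W_1(\mu_{\theta,w},\mu_{\theta,w'})\le\|g_\theta(w,\cdot)-g_\theta(w',\cdot)\|_\infty\le C\sigma\sum_j|w_j-w_j'|^{\alpha_j}.
$$

A small fixed $\sigma$ therefore ensures Assumption 3 and, where required, Assumption 5.

**Divergence between neighbors.** Let $\theta,\theta'$ differ only at $(R,S)$, with $\theta_{RS}=0$ and $\theta'_{RS}=1$. For fixed $w$, put

$$
\psi=\gamma\delta\chi_R(w)\,b_S,\qquad\Psi(u)=u+\psi(u)e_1.
$$

By (9), $\gamma\delta\le s/2$, so $|\partial_1\psi|\le\frac12$ and $0\le\psi\le s/16$. Thus $\Psi$ is strictly increasing along each line parallel to $e_1$, and is the identity outside a compact subset of $S$. It is a diffeomorphism of $I$ that maps $S$ onto itself.

If $w\in R$, then $g_\theta(w,u)=\sigma(u,0)$ for $u\in S$. If $w\notin R$, then $\Psi$ is the identity. In either case,

$$
g_{\theta'}(w,\cdot)=g_\theta(w,\cdot)\circ\Psi.
$$

The density of $\Psi_\#\lambda$ at $\Psi(u)$ is $1/(1+\partial_1\psi(u))$. We also have $\int\partial_1\psi\,d\lambda=0$, and $-\log(1+x)\le-x+x^2$ for $|x|\le\frac12$. Data processing and (9) now give

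$$
\begin{aligned}
\mathrm{KL}(\mu_{\theta',w}\,\|\,\mu_{\theta,w})
&\le\mathrm{KL}(\Psi_\#\lambda\,\|\,\lambda)=-\int\log(1+\partial_1\psi)\,d\lambda\\
&\le\int(\partial_1\psi)^2\,d\lambda\le\gamma^2\delta^2s^{d-2}\chi_R(w)\le C\gamma^2\delta^{1/a}\chi_R(w).
\end{aligned}
$$

By the chain rule and (8), the laws of the two $n$-samples have divergence at most $C\gamma^2$. Fix $\gamma$ so that this is at most $\frac12$. By Pinsker's inequality, their total variation distance is at most $\frac12$.

**Linear functionals.** Let $\phi_S(y)$ be the distance from $y$ to the complement of the open set $O_S=\sigma S\times\mathbb R^{p-d}$. Define

$$
\Phi_{RS}(P)=\int\mathbf 1_R(w)\,\phi_S(y)\,P(dw,dy).
$$

Every sum $f=\sum_S\pm\phi_S$ is 1-Lipschitz. This is clear for two points in the same $O_S$. For any other pair $y,y'$, the segment between them contains a point $z$ outside all the disjoint open sets $O_S$, and then $|f(y)|+|f(y')|\le\|y-z\|+\|z-y'\|=\|y-y'\|$.

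Choosing the signs at each state and integrating shows that every estimator $\tilde P$ satisfies

$$
\mathrm{eW}_1(P_\theta,\tilde P)\ge\sum_{R,S}|\Phi_{RS}(\tilde P)-\Phi_{RS}(P_\theta)|. \tag{10}
$$

Return to the neighbors $\theta,\theta'$. If $\psi(u)>0$, then both $u$ and $\Psi(u)$ lie within $5s/16$ of the lower face of $S$ in direction $e_1$. Both are farther than $3s/8$ from every other face. If $\psi(u)=0$, the two generators agree at $u$. Hence, for all $u\in I$,

$$
\phi_S(g_{\theta'}(w,u))-\phi_S(g_\theta(w,u))=\sigma\psi(u).
$$

Integrating over $u$ and $w$ gives

$$
\Gamma_{RS}:=\Phi_{RS}(P_{\theta'})-\Phi_{RS}(P_\theta)=\sigma\gamma\delta\,s^d\int b\,\int\chi_R\,dQ_\rho.
$$

**Summation.** For every value of $\tilde P$, the errors of $\Phi_{RS}(\tilde P)$ at $\theta$ and $\theta'$ add up to at least $\Gamma_{RS}$. The two sample laws, including any independent randomization, share mass at least $\frac12$. Therefore

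$$
\mathbb E_\theta|\Phi_{RS}(\tilde P)-\Phi_{RS}(P_\theta)|+\mathbb E_{\theta'}|\Phi_{RS}(\tilde P)-\Phi_{RS}(P_{\theta'})|\ge\Gamma_{RS}/2.
$$

Take expectations in (10) and average over all $\theta$, pairing neighbors separately for each $(R,S)$. Since $J^ds^d=2^{-d}$, the second part of (8) yields

$$
\max_\theta\mathbb E_\theta\,\mathrm{eW}_1(P_\theta,\tilde P)\ge\frac14\sum_{R,S}\Gamma_{RS}=\frac{\sigma\gamma\delta}{2^{d+2}}\int b\,\sum_R\int\chi_R\,dQ_\rho\ge c\,\delta.
$$

This proves both lower bounds. ∎
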